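# Permanent dynamical localization in driven dissipative tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical localization is studied for a driven tunneling system in an Ohmic environment. We prove that it can last forever in the exact spin-boson dynamics, for every damping strength $0<\alpha<1/2$ and uniformly in the bath cutoff. At zero temperature and high driving frequency we obtain a necessary and sufficient condition on bias and amplitude. The amplitudes that work best without dissipation fail this condition. The proof rests on an error bound for golden-rule kinetics that holds at all times, for any periodic waveform, and after any earlier manipulation of the system.

---

Tunneling between two wells can be brought to a standstill by shaking them. Grossmann *et al.* [1] discovered this effect at isolated driving amplitudes where Floquet levels cross. Stockburger and Mak [2] showed that a static bias removes the need for such fine tuning. Their localization is permanent for an undamped system, but with an Ohmic bath their finite-time simulations show a slow decay.

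The long-time behavior of the damped system has been studied extensively by approximate methods. The noninteracting-blip approximation (NIBA) [3] yields rates summed over sidebands of the drive and predicts population inversion [4]. Weak-coupling master equations also predict inversion [5], along with Floquet-Gibbs states and their breakdown near level crossings [6], including crossings with a bias [7]. These methods do not establish permanent localization. At zero temperature NIBA predicts it, wrongly, even for an undriven system with infinitesimal bias. The rigorous long-time results known to us assume either weak coupling [8], or a static Hamiltonian at positive temperature with an infrared condition that excludes Ohmic damping [9]. Recent error bounds for master equations [10] likewise concern weak coupling.

This Letter proves that dynamical localization can be permanent at finite Ohmic damping, and identifies when this happens. The bias must lie in a window whose two edges we determine. The window can lie far below the tunneling frequency, and further windows hold the particle in the *upper* well. The damped system also tolerates infinitely many changes of the driving parameters, which the undamped one does not.

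We use the driven spin-boson Hamiltonian of Ref. [2] ($\hbar=1$),

$$
H=-\frac{\Delta}{2}\sigma_x-\frac12[\varepsilon(t)-X]\sigma_z+\int_0^\infty \nu\, a_\nu^\dagger a_\nu\,d\nu ,\qquad X=\int_0^\infty g(\nu)(a_\nu+a_\nu^\dagger)\,d\nu , \tag{1}
$$

with $g^2=2\alpha\nu e^{-\nu t_c}$, $t_c=1/\omega_c$ and $0<\alpha<1/2$. The vacuum correlation function of $X$ is $C(t)=-2\alpha/(t-it_c)^2$. The scaled tunneling frequency $\Delta_r$ is defined by $D\equiv\Delta t_c^{\alpha}=\Delta_r^{1-\alpha}$.

The bath starts in its vacuum, uncorrelated with the particle, at some finite time in the past. Until $t=0$ the particle, coupled to the bath as in (1), may be subject to any bounded time-dependent two-state Hamiltonian. We call this its *history*. The *standard preparation* holds it at $\sigma_z=1$ for a time $t_p\to\infty$. Let $p(t)$ be the population of that site. As in Ref. [2], localization means that $p_{\min}=\inf_{t\ge0}p(t)$ is close to one.

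For $t\geq0$ the bias $\varepsilon(t)$ is any bounded periodic function with frequency $\omega$ and mean $\varepsilon_0$. With $\theta(t)=\int_0^t\varepsilon$, write

$$
e^{i\theta(t)}=\sum_n v_n e^{i\Omega_nt},\qquad \Omega_n=\varepsilon_0+n\omega . \tag{2}
$$

The series converges absolutely. The familiar golden-rule rates into and out of the site [3,4] are

$$
\gamma_\pm=\sum_n|v_n|^2w(\pm\Omega_n),\qquad w(E)=\frac{\pi D^2}{2\Gamma(2\alpha)}E^{2\alpha-1}e^{-Et_c}, \tag{3}
$$

with $w=0$ for $E<0$. Put $\gamma=\gamma_++\gamma_-$ and $p_\infty=\gamma_+/\gamma$. Let $\delta$ be the smallest of $\omega$ and those $|\Omega_n|$ for which $v_n\ne0$. For $\delta>0$ define

$$
\bar\gamma=D^2\Big(\sum_n|v_n|\,|\Omega_n|^{\alpha-1/2}\Big)^2,\qquad \lambda=\bar\gamma/\delta . \tag{4}
$$

We shall prove that, **for every history and all $t\ge0$, the exact population obeys**

$$
\big|\,p(t)-p_\infty-[p(0)-p_\infty]e^{-\gamma t}\big|\le c\,\frac{\bar\gamma}{\gamma}\,\lambda^{1/6}. \tag{5}
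$$

Here $c$ denotes a finite constant that depends only on $\alpha$ and may change from line to line. In particular, it does not depend on $\omega_c$.

Although $t$ is unbounded, it suffices to control one interval $[0,\tau]$ uniformly in the history, because any later instant can serve as a new origin. We work in the interaction picture of the free bath and call the state at $t=0$ $\Psi$. For a complex function $k(s)$, let $\Psi[k]$ be the state obtained when $-\frac i2k(s)\sigma_z$ is added to the Hamiltonian at each past time $-s$. Expanding in this term about the exact unitary evolution gives

$$
\|\Psi[k]-\Psi\|\le e^{\|k\|/2}-1,\qquad \|k\|=\int_0^\infty|k(s)|\,ds . \tag{6}
$$

Next let $A_f=\int f(\nu)a_\nu\,d\nu$ and $k_f(s)=[A_f,X(-s)]$. As in the derivation of stochastic Schrödinger equations [11], we commute $A_f$ through the propagator until it annihilates the vacuum. This gives $\|A_f^n\Psi[k]\|\le(\|k_f\|/2)^ne^{\|k\|/2}$ and

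$$
e^{-iA_f}\Psi[k]=\Psi[k+k_f]. \tag{7}
$$

Equations (6) and (7) are all we need to know about the past.

Inside the interval we expand in $\Delta$, writing $p(\tau)=p(0)+\sum_{m\ge1}I_m$. The term $I_m$ is a sum over $2^m$ pairs of spin paths $\sigma,\sigma'$ that end at $+1$ and have $m$ flips in total. Set $\xi=(\sigma-\sigma')/2$. Intervals with $\xi=\pm1$ (blips) alternate with intervals with $\xi=0$ (sojourns) [3]. Normal ordering the bath operators gives

$$
I_m=\sum_{\rm paths}\ \prod_{j=1}^m\Big(\pm\frac{i\Delta}{2}\Big)\int_{0<t_1<\dots<t_m<\tau}\!d^mt\ \prod_{j=1}^m e^{ie_j\theta(t_j)}\ F\,B . \tag{8}
$$

The sign is $+$ for a flip of $\sigma$ and $-$ for a flip of $\sigma'$, and $e_j=\xi(t_j^-)-\xi(t_j^+)=\pm1$. The factor $F$ is the influence functional [12],

$$
\ln F=-\frac12\int_0^\tau\!dt\int_0^t\!dt'\,\xi(t)\big[C(t-t')\sigma(t')-C(t'-t)\sigma'(t')\big].
$$

The factor $B$ contains the past. With $M=|\sigma'(0)\rangle\langle\sigma(0)|$, Eq. (7) gives

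$$
B=\big\langle\Psi[-k_-^*]\,\big|M\big|\,\Psi[k_+]\big\rangle,\qquad k_\pm(s)=\int_0^\tau\xi(t)\,C(\pm(t+s))\,dt .
$$

For real times $|FB|\le1$, so the series converges and the limit $t_p\to\infty$ can be taken term by term.

The operator $e^{-\|f\|_2^2/2}e^{-iA_f^\dagger}e^{-iA_f}$ is unitary. Extracting it from $B$ by means of (7), and then using (6), we find for any $f$

$$
|B|\le\exp\tfrac12\big(\|f\|_2^2+\|k_+-k_f\|+\|k_--k_f^*\|\big). \tag{9}
$$

We now move the flips to complex times $z_j$. Put $z_0=0$, $x_j={\rm Re}\,z_j$ and $d_j=x_j-x_{j-1}$. We require every increment $z_j-z_{j-1}$ to lie in the convex cone $S=\{z:|{\rm Im}\,z|\le{\rm Re}\,z\}$. Integration along the polygon through the $z_j$ then continues $F$ and $B$ analytically. We claim that

$$
\Delta^m|FB|\le(cD\,x_m^{\alpha})^m\prod_{j=1}^m d_j^{-2\alpha}. \tag{10}
$$

To bound $F$, consider a blip from $z_{j-1}$ to $z_j$, and let $b=z_j-z_{j-1}$. It contributes to $\ln F$ the amount

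$$
-\alpha\ln\Big(1+\frac{b^2}{t_c^2}\Big)-\frac\xi2\int_0^{z_{j-1}}\!(\sigma K_+-\sigma'K_-)\,du,\qquad K_\pm=\frac{2\alpha}{u+b\mp it_c}-\frac{2\alpha}{u\mp it_c}. \tag{11}
$$

The spins are evaluated at $z_{j-1}-u$, and both $u$ and $du$ lie in $S$. Since ${\rm Re}\,b^2\ge0$, the first term gives a factor at most $\max(1,d_j/t_c)^{-2\alpha}$.

On the preceding sojourn, of complex length $y$, we have $\sigma=\sigma'$ and

$$
\int_0^y(K_+-K_-)\,du=2\alpha[\Lambda(y+b)-\Lambda(y)-\Lambda(b)],\qquad \Lambda(u)=\ln\frac{1+iu/t_c}{1-iu/t_c}. \tag{12}
$$

The real part is bounded, because $|{\rm Re}\,\Lambda|\le\ln(1+\sqrt2)$ on $S$.

On the rest of the path, $r={\rm Re}\,u$ runs from $d_{j-1}$ to $x_{j-1}$, and $|du|\le\sqrt2\,dr$. The part $r\ge d_j$ contributes at most a constant, since $|K_\pm|\le2\alpha|b|/r^2$. For $r\le d_j$, so does the first fraction in $K_\pm$, whose modulus is at most $2\alpha/d_j$. The second fraction has modulus at most $c/t_c$ for $r\le t_c$, and differs from $2\alpha/u$ by at most $2\alpha t_c/r^2$ for $r\ge t_c$. Both bounds integrate to constants.

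Only $2\alpha\,du/u$ remains. Its real part is nonnegative and integrates to at most $2\alpha\ln(\sqrt2x_{j-1}/d_{j-1})$. As $\sigma,\sigma'=\pm1$, each blip with $j\ge2$ therefore contributes to $|F|$ a factor at most

$$
c\,(t_c/d_j)^{2\alpha}\,(x_{j-1}/d_{j-1})^{2\alpha}. \tag{13}
$$

To bound $B$, note that replacing one $z_j$ by $x_j$ changes $k_\pm$ by at most $2\alpha|{\rm Im}\,z_j|/x_j\le2\alpha$ in norm. At the cost of a factor $c^m$ in (9), we may thus use real times. Because $|C(t)|\le2\alpha/t^2$, all blips within $[x,x_m]$ together contribute at most $2\alpha\ln(x_m/x)$ to $\|k_\pm\|$. For even $m$ the first blip starts at $x_1$, and the choice $f=0$ gives $|B|\le c^m(x_m/x_1)^{2\alpha}$.

For odd $m$ there is an initial blip on $[0,x_1]$. In the spirit of Onsager's smearing of charges [13], we choose $f=\xi(0)g(\nu)(1-e^{-\nu x_1})/(i\nu)$. Then

$$
k_f=2\alpha\xi(0)\Big[\frac1{s-i(x_1+t_c)}-\frac1{s-it_c}\Big],\qquad \|f\|_2^2=2\alpha\ln\frac{(t_c+x_1)^2}{t_c(t_c+2x_1)}\le2\alpha\ln\Big(1+\frac{x_1}{t_c}\Big).
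$$

This $k_f$ differs from the initial blip's contribution to $k_+$ by at most $4\alpha x_1/(x_1+s)^2$, which has norm $4\alpha$. Hence $|B|\le c^m(1+x_1/t_c)^\alpha(x_m/x_2)^{2\alpha}$, the last factor being absent for $m=1$. Together with the first term of (11), the initial blip costs at most $c(t_c/d_1)^\alpha\le c\,t_c^\alpha x_m^\alpha d_1^{-2\alpha}$.

For either parity, the remaining power from $B$ replaces $x_{j-1}$ by $x_m$ in the earliest factor (13). In the later factors we use $x_{j-1}\le x_m$. This proves (10).

The oscillating phases in (8) can now be turned into damping. Insert (2), so that flip $j$ carries a frequency $e_j\Omega_{n_j}$, and put $t_0=0$, $t_{m+1}=\tau$, $d_{m+1}=\tau-x_m$. Keep the even-numbered times real. Deform the contour of each odd-numbered time, between its fixed neighbors, into the tent $z_j=x_j\pm i\min(d_j,d_{j+1})$, on the side where its exponential decays. All increments stay in $S$.

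In units with $\tau=1$, the right side of (10) is at most $(cD)^m\prod_{j\le m+1}d_j^{-2\alpha}$. A tent of base $L$ contributes

$$
\int_0^L\frac{e^{-|\Omega|\min(x,L-x)}}{x^{2\alpha}(L-x)^{2\alpha}}\,dx\le c\,L^{-2\alpha}\max(|\Omega|,1)^{2\alpha-1}. \tag{14}
$$

The remaining times form a Dirichlet integral, bounded by $c^m$ because $2\alpha<1$. For given sidebands, the integral including $\Delta^m$ is thus at most $(cD)^m\prod_{j\ \rm odd}\max(|\Omega_{n_j}|,1)^{2\alpha-1}$.

The same bound holds with "even" in place of "odd". We take the geometric mean of the two, sum over sidebands and paths, and restore $\tau$:

$$
|I_m|\le\Big[cD\sqrt\tau\sum_n|v_n|\max(|\Omega_n|,1/\tau)^{\alpha-1/2}\Big]^m\le(c\bar\gamma\tau)^{m/2}. \tag{15}
$$

The expansion is therefore controlled up to times of order $1/\bar\gamma$, which can far exceed $1/\Delta_r$. For $m=1$ the right side of (10) is $cDx_1^{-\alpha}$, and a single tent gives the further bound

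$$
|I_1|\le cD\sum_n|v_n||\Omega_n|^{\alpha-1}\le c\lambda^{1/2}. \tag{16}
$$

The rates come from $I_2$. Its paths consist of a sojourn on site $\eta=\pm1$ followed by one blip of length $b=t_2-t_1$, and carry the weight $-\eta\Delta^2/4$. By (11) and (12),

$$
F=F_\infty e^{R},\qquad F_\infty=(1-i\xi\eta b/t_c)^{-2\alpha},\qquad R=\frac\eta2\int_0^\infty(k_+-k_-)\,ds . \tag{17}
$$

Let $p_\eta$ be the population of site $\eta$ at $t=0$. For real $t_1$ and $b\in S$ we have $\|k_\pm\|\le2\alpha|b|/t_1$. If $|b|\le t_1$, Eq. (6) gives $|e^RB-p_\eta|\le c|b|/t_1$. If $|b|>t_1$, we use (10), which reads $\Delta^2|FB|\le cD^2(1/d_1+1/d_2)^{2\alpha}$. In both cases

$$
\Delta^2|FB-p_\eta F_\infty|\le cD^2|b|^{-2\alpha}(|b|/t_1)^{\kappa},\qquad \kappa=\alpha+\tfrac12<1. \tag{18}
$$

Consider now $\Delta^2\iint e^{i\xi(\Omega_nt_2-\Omega_{n'}t_1)}FB$. Write the $t_2$ integral as the difference of two rays in the decaying direction $e^{\pm i\pi/4}$, one starting at $t_1$ and one at $\tau$. There are four contributions.

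(i) On the ray from $t_1$, replace $FB$ by $p_\eta F_\infty$ and take $n=n'$. The $t_1$ integral gives $\tau$. Rotating the rays back to the real axis and summing over $\xi$ gives the Fourier transform
$$
\frac{\Delta^2}{4}\int_{-\infty}^\infty e^{i\Omega_nb}(1-i\eta b/t_c)^{-2\alpha}\,db=w(-\eta\Omega_n).
$$
These terms contribute exactly $\tau[\gamma_+-\gamma p(0)]$ to $I_2$.

(ii) For $n\neq n'$, the same replacement gives at most $cD^2|\Omega_n|^{2\alpha-1}/|\Omega_n-\Omega_{n'}|$.

(iii) On the ray from $\tau$, deform $t_1$ into a tent over $[0,\tau]$. By (10) the result is at most $cD^2|\Omega_{n'}|^{2\alpha-1}/|\Omega_n|$.

(iv) By (18), the error of the replacement is at most $cD^2\tau|\Omega_n|^{2\alpha-1}(\delta\tau)^{-\kappa}$.

Both (ii) and (iii) are at most $cD^2|\Omega_n\Omega_{n'}|^{\alpha-1/2}/\delta$. For (ii) this follows from $|\Omega_{n'}/\Omega_n|\le1+|\Omega_n-\Omega_{n'}|/\delta$ and $|\Omega_n-\Omega_{n'}|\ge\delta$. The total deviation from (i) is also at most $cD^2\tau|\Omega_{n'}|^{2\alpha-1}$, by the odd-tent bound on the whole integral. We combine this with (iv) through $\min(P+Q,Q')\le P+\sqrt{QQ'}$ and sum with weights $|v_nv_{n'}|$:

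$$
\big|I_2-\tau[\gamma_+-\gamma p(0)]\big|\le c\lambda+c\bar\gamma\tau(\delta\tau)^{-\kappa/2}. \tag{19}
$$

Since $\gamma\le c\bar\gamma$, Eq. (5) is trivial unless $\lambda$ is small. Let $\tau_*=\lambda^{1/3}/\bar\gamma$, so that $\delta\tau_*=\lambda^{-2/3}$, and let $q=p-p_\infty$. Equations (16) and (19), with (15) for $m\ge3$, give

$$
|q(t+\tau)-e^{-\gamma\tau}q(t)|\le c\lambda^{1/2}\qquad(0\le\tau\le\tau_*).
$$

This holds for *every* $t\geq0$, because the evolution before $t$ is itself an admissible history and $|v_n|$ does not depend on the time origin. On iteration the errors form a geometric series, whose sum is at most $c\lambda^{1/2}/(\gamma\tau_*)$. This proves (5).

We turn to harmonic driving, $\varepsilon(t)=\varepsilon_0+\hat\varepsilon\sin\omega t$, for which $|v_n|=|J_n|$ with $J_n=J_n(\hat\varepsilon/\omega)$. Take the standard preparation and $\omega\le\omega_c$. Let $\hat\varepsilon/\omega$ lie in a fixed compact subset of $(0,\infty)$, and let $|\Omega_N|\le\omega/2$ for a fixed integer $N$. Constants may now also depend on that set and on $N$. Define

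$$
\lambda_N=J_N^2\,(\Delta_r/|\Omega_N|)^{2-2\alpha},\qquad \mu_N=J_N^{-2}\,(|\Omega_N|/\omega)^{1-2\alpha}.
$$

Our principal result is that for $\Omega_N>0$

$$
1-p_{\min}\le2\mu_N+c\lambda_N^{1/6}, \tag{20}
$$

and that, **along any sequence of parameters with $\omega/\Delta_r\to\infty$, one has $p_{\min}\to1$ if and only if**

$$
\Delta_r|J_N|^{1/(1-\alpha)}\ \ll\ \varepsilon_0+N\omega\ \ll\ \omega\,|J_N|^{2/(1-2\alpha)} . \tag{21}
$$

The precise meaning of (21) is that $\Omega_N$ is eventually positive, $\lambda_N\to0$, and $\mu_N\to0$.

To prove (20) we may assume $\mu_N\le1$. Then $\delta=\Omega_N$, and every other sideband has $|\Omega_n|\ge\omega/2$. From $\sum|J_n|\le c$ we get $\bar\gamma\le cD^2J_N^2\delta^{2\alpha-1}\le c\gamma$ and $\lambda\le c\lambda_N$. From $\sum J_n^2=1$ we get $1-p_\infty\le w(\omega/2)/[J_N^2w(\delta)]\le2\mu_N$. Equation (5) now gives (20), and with it the sufficiency of (21).

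Can the particle remain localized outside this window? To exclude this, we show that it escapes with appreciable probability at a suitable finite time. For the standard preparation the odd orders vanish. In second order $B=e^{-R}$, so (17) gives exactly

$$
-I_2=\int_0^\infty\frac{dE}{2\pi}\,w(E)\,\Big|\sum_nv_n\int_0^\tau e^{i(\Omega_n+E)t}dt\Big|^2. \tag{22}
$$

Suppose that $p_{\min}\to1$. Fix a small $h>0$, and choose $\tau$ so that $h_1+h_2=h$, where

$$
h_1=\tau D^2J_N^2\max(|\Omega_N|,1/\tau)^{2\alpha-1},\qquad h_2=\tau D^2\omega^{2\alpha-1}.
$$

Since $\omega/\Delta_r\to\infty$, we have $\omega\tau\to\infty$. The first bound in (15) does not require $\delta>0$, and it limits the orders $m\ge4$ to $ch^2$. Hence eventually $-I_2\le ch^2$, with $c$ independent of $h$.

Now take $n\in\{N-2,N-1,N\}$ with $\Omega_n\le1/\tau$ and $|J_n|\omega\tau\to\infty$. Restrict (22) to an interval of length $1/\tau$ starting at $E=\max(-\Omega_n,0)$. There the $n$th term has modulus at least $|J_n|\tau\sin1$, and the others add up to at most $c/\omega$. Therefore

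$$
-I_2\ge c^{-1}\tau D^2J_n^2\max(|\Omega_n|,1/\tau)^{2\alpha-1}. \tag{23}
$$

Bessel functions of consecutive orders have no common positive zero. Thus (23) applies to $n=N-1$ or $n=N-2$, with $|J_n|$ bounded below, and gives $h_2\le ch^2$. For small $h$ it follows that $h_1\ge h/2$ and $\mu_N\le h_2/h_1\le ch$.

Moreover, $h_1\ge h_2$ implies $J_N^2\ge(\omega\tau)^{2\alpha-1}$, so that $|J_N|\omega\tau\to\infty$. If $\Omega_N\le1/\tau$, Eq. (23) with $n=N$ would give $h/2\le ch^2$, which is false for small $h$. Hence $\Omega_N>1/\tau$ and $\lambda_N=h_1/(\Omega_N\tau)\le h$. Since $h$ is arbitrarily small, (21) is necessary.

The two edges have simple meanings. The lower edge suppresses coherent oscillations. For $N=0$ and $\alpha\to0$ it reduces to the criterion $|J_0|\ll|\varepsilon_0/\Delta|$ of Ref. [2]. The upper edge ensures that the bath returns the particle through sideband $N$ faster than the other sidebands remove it. This needs a residual tunneling amplitude, and the window exists only if

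$$
|J_N|\gg(\Delta_r/\omega)^{(1-\alpha)(1-2\alpha)}.
$$

At a zero of $J_0$ the return path is closed, and (5) shows relaxation to $p_\infty=\frac12+O(\varepsilon_0/\omega)$. This agrees with the mixed states found near crossings in weak-coupling theory [7]. Detuning the amplitude, which Ref. [2] showed to be tolerable, is thus *required* for permanent localization. The dissipative example of Ref. [2] has $\mu_0\approx70$ and lies far outside the window.

Any ratio $\varepsilon_0/\Delta_r>0$, however small, suffices. One first chooses $J_0\neq0$ small enough and then $\omega$ large enough. This step relies on the uniformity of (5) in $\omega_c$, which must grow with $\omega$. For $N\ge1$ the bias in (21) is negative, and the particle stays forever on the site of *higher* energy.

Because (5) holds after any history, the drive need not remain periodic. Let bias, amplitude, frequency and phase be reset at infinitely many times. Suppose that each setting is kept for at least its own $1/\gamma$, and that $1-p_\infty$ plus the error in (5) never exceeds $\rho$. After a reset at $t_l$,

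$$
1-p(t)\le[1-p(t_l)]e^{-\gamma(t-t_l)}+\rho .
$$

Starting from $p(0)=1$, induction gives $1-p(t_l)\le\rho/(1-e^{-1})$, and hence $1-p_{\min}\le3\rho$. The undamped system has no such property. For two generic settings its one-period propagators are irrational rotations about different axes. Products of their high powers are dense in the rotation group and can empty the site almost completely.

Permanent localization also survives at low temperature. If the inverse temperature satisfies $\beta\ge t_c$ and $\beta\delta\ge6\ln(1/\lambda)$, then (5) holds with $\lambda^{1/6}$ replaced by $\lambda^{1/6}+(\beta\delta)^{-1/2}$, and (20) gains a term $c(\beta\delta)^{-1/2}$.

To see this, write the thermal state as a Gaussian mixture of coherent states [14]. This adds to the bias a classical Gaussian noise $\zeta$ with covariance

$$
C_\beta(t)=4\alpha\int_0^\infty\frac{\nu e^{-\nu t_c}\cos\nu t}{e^{\beta\nu}-1}\,d\nu .
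$$

A direct estimate and two integrations by parts give $|C_\beta(t)|\le c/[\beta^2+({\rm Re}\,t)^2]$ for $|{\rm Im}\,t|\le\beta/2$. Past noise is part of the history, so (10) and (18) hold for each realization. Noise within the interval multiplies the integrand of (8) by $Z=\exp(i\int\xi\zeta)$.

We truncate all tents and rays at height $\beta/4$ and close them with horizontal segments. Then $y_j=|{\rm Im}\,z_j|\le\min(d_j,\beta/4)$, so the intervals $(x_j-y_j,x_j)$ are disjoint. Comparing the sum over $j$ with an integral, we obtain

$$
{\rm Var}\ln|Z|\le c\sum_{i,j}\frac{y_iy_j}{\beta^2+(x_i-x_j)^2}\le c\sum_i\frac{y_i}{\beta}\le cm .
$$

As $\ln|Z|$ is a centered Gaussian, the mean of $|Z|$ is at most $c^m$, and (10) survives the noise average.

For small $\lambda$, $\tau\le\tau_*$ and $|\Omega|\geq\delta$, the horizontal segments are damped by $e^{-\beta|\Omega|/4}\le\min[1,(\Omega\tau)^{-2}]$. This preserves (14), (16) and (iii). The segment joining the two rays gives at most $cD^2\tau^{2-2\alpha}e^{-\beta|\Omega_n|/4}$, which is covered by (iv).

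Finally, on the ray from $t_1$ the mean of $|Z-1|$ is at most $c|b|/\beta$. Dropping $Z$ from the term $p_\eta F_\infty$ and restoring the full ray adds $cD^2\tau|\Omega_n|^{2\alpha-1}/(\beta\delta)$ to (iv). Equation (19) then gains $c\bar\gamma\tau(\beta\delta)^{-1/2}$, and the iteration gives the stated bound.

In summary, a driven particle can be localized forever in the presence of Ohmic damping, and at zero temperature and high frequency Eq. (21) says exactly when. The bound (5) also justifies golden-rule kinetics at fixed coupling in the scaling limit, with or without driving. Our results are asymptotic: the constant $c$ has not been evaluated, the exponent $1/6$ is not claimed to be optimal, and $\alpha\ge1/2$ is not covered. For orientation, $\alpha=0.01$, $\varepsilon_0=\Delta_r$, $\hat\varepsilon/\omega=2$ and $\omega=500\Delta_r$ give $\lambda_0\approx\mu_0\approx0.05$. Superconducting circuits already realize the strongly driven Ohmic model [15] and are natural candidates for a test, provided the thermal energy can be kept well below $\varepsilon_0+N\omega$. The signature would be a stationary population that is close to one on either side of a zero of $J_0$ and falls to about one half at the zero itself.

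---

[1] F. Grossmann, T. Dittrich, P. Jung, and P. Hänggi, Phys. Rev. Lett. **67**, 516 (1991); F. Grossmann and P. Hänggi, Europhys. Lett. **18**, 571 (1992).

[2] J. T. Stockburger and C. H. Mak, arXiv:cond-mat/9806276; see also J. T. Stockburger, Phys. Rev. E **59**, R4709 (1999).

[3] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[4] Yu. Dakhnovskii and R. D. Coalson, J. Chem. Phys. **103**, 2908 (1995); M. Grifoni, M. Sassetti, P. Hänggi, and U. Weiss, Phys. Rev. E **52**, 3596 (1995); M. Grifoni and P. Hänggi, Phys. Rep. **304**, 229 (1998).

[5] A. Ferrón, D. Domínguez, and M. J. Sánchez, Phys. Rev. Lett. **109**, 237005 (2012).

[6] T. Shirai, T. Mori, and S. Miyashita, Phys. Rev. E **91**, 030101(R) (2015); G. Engelhardt, G. Platero, and J. Cao, Phys. Rev. Lett. **123**, 120602 (2019).

[7] S. Kohler, arXiv:2405.12093.

[8] W. De Roeck and A. Kupiainen, arXiv:1109.5582; M. Merkli, Ann. Phys. (N.Y.) **412**, 167996 (2020). Both build on E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

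[9] M. Könenberg, M. Merkli, and H. Song, arXiv:1403.3634; M. Könenberg and M. Merkli, arXiv:1503.02972.

[10] J. Agerskov and F. Nathan, arXiv:2603.04504; T. Ikeuchi and T. Mori, arXiv:2604.21366.

[11] L. Diósi and W. T. Strunz, Phys. Lett. A **235**, 569 (1997).

[12] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[13] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[14] R. J. Glauber, Phys. Rev. **131**, 2766 (1963).

[15] L. Magazzù *et al.*, arXiv:1709.01157.
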